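# A reflection proof of the sharp Hardy inequality for the Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cassano, Pizzichillo and Vega on the Hardy inequality for the Dirac operator at an energy in the spectral gap, including the spin–orbit term, the sharp constant and all optimizers. In each partial wave, the Dirac operator has a scalar anticommutator with a suitable constant reflection of $\mathbb C^2$. The inequality then follows from Cauchy–Schwarz, and optimizers must take values in the line fixed by the reflection.

## 1. The theorem

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, $L=-ix\wedge\nabla$, $K=1+\sigma\cdot L$ and $m>0$. On spinors $\psi=(\phi,\chi):\mathbb R^3\to\mathbb C^2\oplus\mathbb C^2$ define

$$
H_0=-i\alpha\cdot\nabla+m\beta=\begin{pmatrix}m&-i\sigma\cdot\nabla\\-i\sigma\cdot\nabla&-m\end{pmatrix},
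\qquad
\Lambda=1+2\mathbf S\cdot L=\begin{pmatrix}K&0\\0&K\end{pmatrix}.
$$

Write $r=|x|$, $\sigma_r=\sigma\cdot x/r$ and $\tau(\phi,\chi)=(-\chi,\phi)$. We use the weighted norms

$$
\|\psi\|_\pm^2=\int_{\mathbb R^3}|\psi|^2\,r^{\pm1}\,dx .
$$

For $a\in(-m,m)$ put

$$
b=\frac{|a|}{m},\qquad \nu=\sqrt{1-b^2},\qquad N=\sqrt{\frac{1-b}{1+b}} .
$$

**Theorem** ([CPV, Theorem 1.1]). *Let $a\in(-m,m)$, and let $\psi$ be a tempered distribution with $(H_0-a)\psi\in L^2(|x|)^4$. Then $\psi,\Lambda\psi\in L^2(|x|^{-1})^4$ and*

$$
\nu\|\psi\|_-\le\nu\|\Lambda\psi\|_-\le\|(H_0-a)\psi\|_+ .\tag{1}
$$

*Both inequalities are sharp. If $a>0$, equality holds throughout (1) exactly for the functions*

$$
\psi^a_C=r^{\,a/m-1}e^{-\sqrt{m^2-a^2}\,r}\begin{pmatrix}C\\ iN\sigma_rC\end{pmatrix},\qquad C\in\mathbb C^2 .\tag{2}
$$

*If $a<0$, it holds exactly for the functions $\tau\psi_C^{-a}$.*

This statement corrects two slips in the arXiv version of [CPV]. First, the minus sign in the exponential in (2) is missing from the statement there. Second, that statement says "distribution", although its proof implicitly uses temperedness. Temperedness is necessary, because every element of $L^2(|x|^{-1})$ is tempered. It is also not automatic: $\psi=(H_0+a)(e^{m\nu x_1},0,0,0)^T$ is nonzero and solves $(H_0-a)\psi=0$.

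### Previous work

The inequality $\|\psi\|_-\le\|(H_0\pm i)\psi\|_+$ was conjectured by Nenciu [N] and proved by Kato [Ka]. Arrizabalaga, Duoandikoetxea and Vega [ADV] gave a proof based on scalar Hardy inequalities. Fanelli and Pizzichillo [FP] credit the inequality between the two outer terms of (1) to Klaus [Kl].

The full theorem is due to Cassano, Pizzichillo and Vega [CPV], and theirs is the simplest proof I know of. They expand the square

$$
\Big\|(H_0-a)\psi-\frac1r\,i\alpha\cdot\frac xr\Big(1-\frac am\beta\Big)\Lambda\psi\Big\|_+^2 \tag{3}
$$

and evaluate the cross terms by commutator arguments. They then use partial waves to obtain the first inequality in (1), and solve a coupled system of differential equations to find the optimizers. The same method is applied to other weights, at $a=0$, in [FP]. Ammari and Qiu [AQ] quote the theorem from [CPV] in their recent work on the concentration conjecture.

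### What is new

The new contribution is the proof. The expansion of (3) is replaced by one identity between Pauli matrices, formula (7) below. The resulting estimate has a remainder that contains no derivatives, and this reduces the equality case to a scalar first-order equation. The only inputs are textbook separation of variables, which [CPV] also uses, and the Fourier transform. Section 4 compares the two proofs.

## 2. Separation of variables

We use three standard facts [T, Section 4.6].

* **(S1)** $\sigma\cdot\nabla=\sigma_r\big(\partial_r+(1-K)/r\big)$.
* **(S2)** $\sigma_r$ is Hermitian, $\sigma_r^2=1$, and $K\sigma_r=-\sigma_rK$.
* **(S3)** $K$ is symmetric on $L^2(S^2;\mathbb C^2)$ and has an orthonormal basis of smooth eigenfunctions $\Omega_n$. The eigenvalues $k_n$ are nonzero integers, and the eigenspace for the eigenvalue $1$ consists of the constants.

For (S3), recall that $K(K-1)=L^2$. On spherical harmonics of degree $\ell\ge1$ the eigenvalues of $K$ are therefore $\ell+1$ or $-\ell$, while $K=1$ on constants.

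Write a Schwartz spinor as $\psi=r^{-1}(F,\ i\sigma_rG)$. By (S1) and (S2),

$$
H_0\psi=\frac1r\begin{pmatrix}\partial_rG+KG/r+mF\\ i\sigma_r\,(-\partial_rF+KF/r-mG)\end{pmatrix},
\qquad
\Lambda\psi=\frac1r\begin{pmatrix}KF\\ i\sigma_r\,(-KG)\end{pmatrix}.
$$

Expand $F=\sum f_n(r)\Omega_n$ and $G=\sum g_n(r)\Omega_n$, and call $u_n=(f_n,g_n)^T$ the *partial waves* of $\psi$. They are Schwartz functions on $[0,\infty)$ that vanish at $0$. The partial waves of $\Lambda\psi$ are $k_n\sigma_3u_n$. Those of $H_0\psi$ are $h_{k_n}u_n$, where

$$
h_k=J\frac{d}{dr}+\frac kr\,\sigma_1+m\,\sigma_3,\qquad J=i\sigma_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{4}
$$

On the half-line, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(dr)$, and $\|u\|_\pm^2=\int_0^\infty|u|^2r^{\pm1}dr$. Parseval's identity on each sphere gives

$$
\begin{gathered}
\|\psi\|_-^2=\sum_n\|u_n\|_-^2,\qquad
\|\Lambda\psi\|_-^2=\sum_nk_n^2\|u_n\|_-^2,\\
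\|(H_0-a)\psi\|_+^2=\sum_n\|(h_{k_n}-a)u_n\|_+^2 .
\end{gathered}\tag{5}
$$

## 3. Proof of the theorem

The unitary matrix $\tau$ commutes with $\Lambda$ and anticommutes with $H_0$, so it exchanges the statements for $a$ and $-a$. We may therefore assume $a=mb\ge0$.

### Step 1. The inequality

Let $\psi$ be Schwartz. Fix a partial wave $u=u_n$, and put $k=k_n$ and $s=\operatorname{sgn}k$. Define

$$
U=b\,\sigma_3+s\nu\,\sigma_1 .\tag{6}
$$

Since $b^2+\nu^2=1$, this matrix is a reflection: $U^*=U$ and $U^2=1$. Distinct Pauli matrices anticommute, so (4) gives

$$
\boxed{\ \tfrac12\,(h_kU+Uh_k)=a+\frac{\nu|k|}{r}.\ }\tag{7}
$$

The operator $h_k$ is symmetric on Schwartz functions vanishing at $0$. Hence

$$
\operatorname{Re}\langle(h_k-a)u,\,Uu\rangle=\nu|k|\,\|u\|_-^2+a\big(\|u\|^2-\langle u,Uu\rangle\big).
$$

Because $|Uu|=|u|$ pointwise, the last bracket equals $\frac12\|u-Uu\|^2$, and Cauchy–Schwarz gives

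$$
\nu|k|\,\|u\|_-^2+\frac a2\,\|u-Uu\|^2\ \le\ \|(h_k-a)u\|_+\,\|u\|_- .\tag{8}
$$

In particular $\nu|k|\,\|u\|_-\le\|(h_k-a)u\|_+$. Square and sum over $n$. By (5) and $|k_n|\ge1$, this proves (1) for Schwartz spinors.

### Step 2. Distributions

The operator $H_0-a$ has a continuous inverse on both $\mathcal S$ and $\mathcal S'$, namely the Fourier multiplier $(H_0+a)(-\Delta+m^2-a^2)^{-1}$. Also, both spaces $L^2(|x|^{\pm1})$ embed continuously in $\mathcal S'$.

Given $\psi$ as in the theorem, choose $\eta_j\in C_c^\infty$ converging to $(H_0-a)\psi$ in $\|\cdot\|_+$. The spinors $\psi_j=(H_0-a)^{-1}\eta_j$ are Schwartz and converge to $\psi$ in $\mathcal S'$. By Step 1 applied to differences, $\psi_j$ and $\Lambda\psi_j$ are Cauchy in $\|\cdot\|_-$. Their limits must be $\psi$ and $\Lambda\psi$. Thus both lie in $L^2(|x|^{-1})^4$, and (1) holds.

The partial waves of $\psi_j$, $\Lambda\psi_j$ and $\eta_j$ converge in the corresponding norms. So (5) holds for $\psi$, with $h_k$ acting on distributions on $(0,\infty)$. So does (8), by Fatou's lemma applied to the term $\|u-Uu\|^2$.

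### Step 3. Equality

The line fixed by $U$ is spanned by $v=(1,sN)^T$. The vector $Jv=(sN,-1)^T$ is orthogonal to $v$ and has the same length. From $\nu N=1-b$ and $\nu=(1+b)N$ we get

$$
\sigma_1v=s\nu\,v-b\,Jv,\qquad \sigma_3v=b\,v+s\nu\,Jv .
$$

Therefore, for any scalar function $\varphi$,

$$
(h_k-a)(\varphi v)=\frac{\nu|k|}{r}\,\varphi\,v+\Big(\varphi'-\frac{bk}{r}\,\varphi+sm\nu\,\varphi\Big)Jv .\tag{9}
$$

Suppose $a>0$ and equality holds throughout (1). By (5), each nonzero partial wave $u$ has $k=\pm1$ and satisfies $\|(h_k-a)u\|_+=\nu\|u\|_-$. Then (8) forces $Uu=u$, so $u=\varphi v$. By Pythagoras, the coefficient of $Jv$ in (9) vanishes, which gives

$$
\varphi=c\,r^{bk}e^{-sm\nu r}.
$$

The condition $\|u\|_-<\infty$ excludes $k=-1$. For $k=1$ the $\Omega_n$ are constant, by (S3). Hence $\psi$ has the form (2).

### Step 4. The converse and sharpness

Let $a\ge0$, $t>0$ and $C\ne0$, and put

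$$
\Psi_t=r^{t-1}e^{-m\nu r}\begin{pmatrix}C\\ iN\sigma_rC\end{pmatrix}.
$$

This spinor lies in $W^{1,1}(\mathbb R^3)^4$, so its distributional derivatives are its pointwise ones. Its nonzero partial waves have $k=1$ and are multiples of $\varphi v$, with $\varphi=r^te^{-m\nu r}$. For this $\varphi$, the coefficient of $Jv$ in (9) is $(t-b)\varphi/r$. Consequently

$$
\|(H_0-a)\Psi_t\|_+^2=\big(\nu^2+(t-b)^2\big)\|\Psi_t\|_-^2,\qquad \|\Lambda\Psi_t\|_-=\|\Psi_t\|_-<\infty .
$$

If $a>0$, the choice $t=b$ shows that every $\psi_C^a$ gives equality throughout (1). If $a=0$, let $t\downarrow0$. In both cases neither inequality in (1) can be improved. $\qquad\blacksquare$

## 4. Remarks

**Why this reflection.** The matrix $m\sigma_3+(k/r)\sigma_1$ has eigenvalues $\pm\sqrt{m^2+k^2/r^2}$. Projecting the vector $(m,k/r)$ onto the unit vector $(b,s\nu)$ gives

$$
\sqrt{m^2+k^2/r^2}\ \ge\ a+\nu|k|/r .
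$$

Identity (7) is the operator form of this projection. Absorbing the energy requires $b=a/m$, and the constant $\nu$ is then the other coordinate of the unit vector.

**Comparison with [CPV].** For $a\ge 0$, in a partial wave, the multiplier in (3) and the multiplier (6) are respectively

$$
k\begin{pmatrix}0&1+b\\1-b&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}b&s\nu\\ s\nu&-b\end{pmatrix}.
$$

They are proportional only when $a=0$. For $a>0$ the first is neither Hermitian nor a multiple of an isometry, so Step 1 is not the identity of [CPV] rewritten in partial waves. The change of multiplier has three effects.

1. In [CPV] the constant appears after a square is expanded, three cross terms are evaluated, and the surviving terms are recombined. Here it is read off from (7), and no square involving $H_0$ is expanded.
2. In [CPV] equality leads to a coupled differential system. Here it leads to the algebraic condition $Uu=u$ and then to a scalar equation.
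3. Formula (9) gives the classification of optimizers, its converse, and sharpness, including an explicit optimizing sequence at $a=0$.

Step 2 follows [CPV] in approximating $(H_0-a)\psi$ instead of $\psi$, but it does not need the explicit fundamental solution. Testing against an involution is a familiar way to exhibit a spectral gap, as in $H_0\beta+\beta H_0=2m$. Constant changes of basis are also classical for the radial Dirac–Coulomb equation; see, for example, [S]. I have not seen (6)–(8) used to prove (1).

**Two by-products.** Since $\langle u,Uu\rangle$ is real, (8) remains true with $h_k-a-i\varepsilon$ in place of $h_k-a$, for every real $\varepsilon$. Step 2 also applies, because $\operatorname{Re}\big(m^2-(a+i\varepsilon)^2\big)>0$. Thus (1) holds with $H_0-a-i\varepsilon$ on the right. This includes the Kato–Nenciu inequality.

Also, (9) gives $(H_0-\nu/r)\psi_C^a=a\psi_C^a$ away from the origin for $0\le a<m$, where $\psi_C^0$ is defined by (2) with $a=0$. For $a>0$ this identifies the optimizers as Dirac–Coulomb eigenfunctions. For $a=0$ it gives $r|H_0\psi_C^0|^2=|\psi_C^0|^2/r$ for $x\ne0$, which yields the generalized attainment noted in [CPV, Remark 1.2].
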